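\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZE}{Z^{\mathrm E}}

\begin{document}

\title{\bf A measure of conductivity for interacting lattice fermions\\
from quantized Euclidean pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small Alonso, Fern\'andez and Mart\'{\i}n-Mayor proposed to read the
Drude weight of lattice fermions off the current induced by a pair of
quantized Euclidean electric pulses. We prove that the method is exact for
free Wilson fermions, and we give an interacting metal for which it returns
zero. We then repair it. For any finite-range lattice Hamiltonian, in any
dimension and at any temperature, the current induced by a periodic train of
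pulses obeys the real-time Kubo formula, with an error that is uniform in the
volume and the temperature. No gap, weak coupling or decay of correlations is
assumed. The limit of long periods gives the Drude weight.
\end{abstract}

\section{Introduction}

Conductivity is a real-time property, whereas lattice simulations are done
in Euclidean time. At zero temperature a metal is recognized by a single
number, the residue of the conductivity at zero frequency, or Drude weight.
Kohn~\cite{Kohn} related it to the dependence of the ground-state energy on a
magnetic flux. Alonso, Fern\'andez and Mart\'{\i}n-Mayor~\cite{AFM} proposed
to obtain it from the current induced by the smallest Euclidean electric
pulses that fit on the lattice. For free Wilson fermions they found numerical
agreement with Kohn's formula. They left open a proof of this agreement, the
validity of the method with interactions, and its extension to finite
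temperature and to the full conductivity.

Much is known about the derivative of the current at zero field. Scalapino,
White and Zhang~\cite{SWZ} extracted the Drude weight from Matsubara
correlations and stressed the order of limits. The Wick rotation of the Kubo
formula was proved for weakly interacting gapped fermions in~\cite{GMP}.
Mastropietro and Porta~\cite{MP} proved that the Euclidean and real-time Drude
weights of weakly interacting chains coincide. Finite fields have been treated
in \emph{real} time, for finite durations in~\cite{BP}, and for slow switching
at low temperature and weak coupling in~\cite{GLMP,HLW}. The convergent
expansion of~\cite{GLMP} relies on decay of the Euclidean correlations.

These results do not cover the measurement of~\cite{AFM}. Its field is
quantized, so it cannot be sent to zero at fixed volume, and it changes the
action by an amount that diverges with the lattice size. To justify linear
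response by expanding in the field one would need bounds on all connected
correlations. Such bounds are not available for a general metal, and they fail
at phase transitions.

In this paper we show that they are not needed. A local Hamiltonian driven
weakly and periodically in Euclidean time is \emph{exactly} equivalent to a
static Hamiltonian close to the original one. It follows that the measured
current obeys the Kubo formula in every phase (Theorem~\ref{main}), and that a
train of pulses measures the Drude weight (Theorem~\ref{residue}). We also
settle the two cases of the original prescription: it is exact for free Wilson
fermions (Theorem~\ref{wilson}), and it can fail with interactions
(Theorem~\ref{counter}).

The main proof is a Newton iteration of Kolmogorov type. Its norms and
commutator estimates are adapted from the theory of real-time driving
in~\cite{ADHH}, where the iteration is only asymptotic. The inversion of a
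commutator by integrating the real-time evolution is borrowed from the theory
of gapped systems~\cite{HW,BDF}. Here the Matsubara frequency plays the role
of the gap, and the iteration converges.

\section{The Model}

Take the torus $(\mathbb Z/L\mathbb Z)^d$, with the maximum distance and
volume $V=L^d$. Each site carries finitely many fermionic orbitals, and
possibly a finite-dimensional spin. All operators below are even in the
fermions, so operators with disjoint supports commute. The Hamiltonian is
$H=\sum_xh_x$, where the $h_x$ are the translates of an arbitrary local,
self-adjoint, charge-conserving operator. It includes the chemical potential.
The Hubbard model and Hamiltonian Wilson fermions with four-fermion couplings
are examples. Constants $C,c>0$ depend only on the model.

A uniform vector potential $A$ along the first axis is introduced by
\begin{equation}
H(A)=\sum_xe^{iAX}h_xe^{-iAX},\qquad J=H'(0),\qquad K=H''(0),
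\end{equation}
where in each term $X$ is the dipole moment, along that axis, of the charges
in the support of $h_x$. If $A$ depends on the Euclidean time $\tau$, let $G$
solve $\partial_\tau G(\tau,\tau')=-H(A(\tau))G(\tau,\tau')$ with
$G(\tau',\tau')=1$. The current at inverse temperature $\beta$ is
\begin{equation}\label{current}
j(\tau)=\frac1V\,
\frac{\Tr\,[G(\beta,\tau)\,H'(A(\tau))\,G(\tau,0)]}{\Tr G(\beta,0)}\,.
\end{equation}
We consider potentials of period $b\ge1$, with $\beta$ a multiple of $b$, and
write
\[
\omega=\frac{2\pi}b,\qquad
\hat F_m=\frac1b\int_0^be^{-im\omega\tau}F(\tau)\,d\tau .
\]

On the torus, an electric pulse changes $A$ by a multiple of $2\pi/L$. The
smallest pulses, applied with alternating signs, give
\begin{equation}\label{train}
A(\tau)=\begin{cases}a,&|\tau|<b/4,\\ 0,&b/4\le|\tau|\le b/2,\end{cases}
\qquad a=\frac{2\pi}L,\qquad \hat A_m=\frac{a\sin(\pi m/2)}{\pi m}.
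\end{equation}
The Euclidean residue is $\ZE=\hat\jmath_1/\hat A_1$, with the sign chosen to
make it positive in a metal. The prescription of~\cite{AFM} is the
\emph{single pair} of pulses, $b=\beta$. We speak of a \emph{train} when $b$
is kept fixed as $\beta$ grows.

Our main outside tool is the Lieb--Robinson bound~\cite{Has}, which also holds
for even fermionic operators~\cite{NSY}. Let $H^\circ=\sum_SH^\circ_S$, with
$H^\circ_S$ self-adjoint and supported in $S$, and suppose that
\begin{equation}\label{LRhyp}
\sup_x\sum_{S\ni x}|S|\,e^{\diam S/4r}\,\|H^\circ_S\|\le s .
\end{equation}
Then, for $O$ and $O'$ supported in $S$ and $S'$,
\begin{equation}\label{LR}
\|[e^{itH^\circ}Oe^{-itH^\circ},O']\|\le2\|O\|\|O'\|
\min\{1,\ |S|\,e^{2s|t|-\dist(S,S')/4r}\}.
\end{equation}
Write $\alpha_t(O)=e^{itH}Oe^{-itH}$. Summing (\ref{LR}) over the local terms
of $J$, with the prefactor placed on their supports, gives
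\begin{equation}\label{LRJ}
\|[\alpha_t(O),J]\|\le C\,|S|\,(1+|t|)^d\,\|O\|.
\end{equation}

\section{The Electrical Conductivity}

Apply the potential $e^{\eta t}$ in real time, from $t=-\infty$. According to
the Kubo formula, the linear response of the current at $t=0$ is the
expectation of
\begin{equation}\label{kubo}
\mathcal K(\eta)=\frac1V\Bigl(K-i\int_0^\infty
e^{-\eta t}\,[\alpha_t(J),J]\,dt\Bigr).
\end{equation}
In a translation-invariant state, $K/V$ and the first $J/V$ can be replaced by
single local terms. By (\ref{LR}) and (\ref{LRJ}) the resulting observable
converges in norm as $L\to\infty$. We denote by $Z_\varphi(\eta)$ its
expectation in a translation-invariant state $\varphi$ of the infinite
lattice. It equals $\eta\,\sigma(i\eta)$, where $\sigma$ is the real-time
conductivity, and it is weak-$*$ continuous in $\varphi$.

By an \emph{equilibrium state} we mean a translation-invariant KMS state that
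minimizes the free-energy density. At $\beta=\infty$ this means a
translation-invariant ground state that minimizes the energy density. In such
a state $Z_\varphi(\eta)$ is nondecreasing in $\eta>0$. Indeed, let $J_B$ be
the current in a box $B$, and write
$\varphi(\alpha_t(J_B)J_B)=\int e^{-ixt}d\varrho_B(x)$ with $\varrho_B\ge0$.
The KMS condition gives
\[
i\int_0^\infty e^{-\eta t}\varphi([\alpha_t(J_B),J_B])\,dt
=\int_{x>0}\frac{2x\,(1-e^{-\beta x})}{x^2+\eta^2}\,d\varrho_B(x).
\]
The right side is nonincreasing in $\eta$, and this survives dividing by $|B|$
and letting $B$ grow. The real-time Drude weight is the monotone limit
\begin{equation}
D_\varphi=\lim_{\eta\downarrow0}Z_\varphi(\eta),
\end{equation}
as in~\cite{MP}. Kohn's expression $V^{-1}E_0''(A=0)$, for a nondegenerate
ground state of energy $E_0(A)$, is the same limit taken at finite $L$.

Our main result compares the finite-field current (\ref{current}) with
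(\ref{kubo}).

\begin{theorem}\label{main}
There is $a_0>0$, depending only on the model, with the following property.
Let $A(\tau)$ be real, even, piecewise continuous and of period $b$, with
\[
|A(\tau)|\le a\le a_0,\qquad 1\le b\le a^{-1/48d}.
\]
Then there are a static, self-adjoint, translation-invariant Hamiltonian
$H_*$ and an invertible $b$-periodic operator $g(\tau)$ such that
\begin{equation}\label{floquet}
G(\tau,\tau')=g(\tau)^{-1}e^{-(\tau-\tau')H_*}g(\tau'),\qquad
\sup_x\sum_{S\ni x}\|(H_*-H)_S\|\le Ca .
\end{equation}
For every multiple $\beta$ of $b$ and every $m\ge1$,
\begin{equation}\label{response}
\bigl|\,\hat\jmath_m-\hat A_m\,\langle\mathcal K(m\omega)\rangle_*\bigr|
\le Ca^{5/4},
\end{equation}
where $\langle\cdot\rangle_*$ is the Gibbs state of $H_*$ at inverse
temperature $\beta$. The constant $C$ is independent of $L$, $\beta$, $b$ and
$m$.
\end{theorem}

For the pulses (\ref{train}) this gives
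$\ZE=\langle\mathcal K(\omega)\rangle_*+O(L^{-1/4})$. The Hamiltonian $H_*$
enters only through the state. Its role is to select a phase when several
coexist, which an arbitrarily weak field can do.

We say that the zero-temperature response is \emph{unambiguous} if all
equilibrium states at $\beta=\infty$ have the same function $Z_\varphi$. We
then call their Drude weight $D$. This holds when there is only one such
state. It also holds when they are all mixtures of the images of one state
under symmetries of $H(A)$, as expected in a magnet or a superconductor.

\begin{theorem}\label{residue}
Let the potential be (\ref{train}).
\begin{enumerate}
\item[(i)] Fix $b$, and let $L\to\infty$ and
$\beta\to\beta_\infty\in(0,\infty]$. Every such sequence has a subsequence
along which $\hat\jmath_m/\hat A_m\to Z_\varphi(2\pi m/b)$ for all odd
$m\ge1$, where $\varphi$ is an equilibrium state of $H$ at $\beta_\infty$.
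\item[(ii)] If the zero-temperature response is unambiguous, the train measures
the Drude weight:
\[
\lim_{b\to\infty}\ \lim_{L,\beta\to\infty}\ZE=D .
\]
The inner limit may be taken with any relation between $L$ and $\beta$.
\item[(iii)] Under the same assumption, the single pair satisfies
\[
\limsup_{\beta\to\infty}\ \limsup_{L\to\infty}\ \mathrm{Re}\,\ZE\le D .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $b$ and large $L$, Theorem~\ref{main} applies. Take a subsequence on
which $\langle\cdot\rangle_*$ converges on local observables to a state
$\varphi$. By (\ref{floquet}), $[H_*-H,O]\to0$ in norm for each local $O$. The
KMS or ground-state condition, in its energy--entropy form, therefore passes
to the limit~\cite[Sec.~5.3]{BR}. Since $\|H_*-H\|\le CaV$ and the entropy
density is upper semicontinuous, $\varphi$ also minimizes the free-energy
density of $H$. Dividing (\ref{response}) by $\hat A_m$ proves (i).

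In (ii), all subsequences give the same value $Z_\varphi(2\pi/b)$, which tends
to $D$.

In (iii), the inner limit equals $Z_{\varphi_\beta}(2\pi/\beta)$ for an
equilibrium state $\varphi_\beta$. For fixed $\eta$ and large $\beta$ this is
at most $Z_{\varphi_\beta}(\eta)$. Limit points of $\varphi_\beta$ are
equilibrium states at $\beta=\infty$. Let $\beta\to\infty$, and then
$\eta\downarrow0$.
\end{proof}

Part (i) also determines the whole real-time conductivity, at any temperature.
By (\ref{LRJ}), $Z_\varphi$ is analytic for $\mathrm{Re}\,\eta>0$ and bounded
for $\mathrm{Re}\,\eta\ge1$. The odd multiples of $\omega$ violate the Blaschke
condition, so two such functions that agree on them are equal. This is the
uniqueness argument of Baym and Mermin~\cite{BM}. It does not provide a stable
numerical continuation.

\section{The Static Hamiltonian}

We now prove Theorem~\ref{main}. The time dependence is removed by successive
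changes of variable $\psi\to e^{Y(\tau)}\psi$. The equation for $Y$ involves
the inverse of $im\omega+\ad_H$. Since $\ad_H$ has real spectrum, there are no
small denominators. The difficulty is that this inverse is not strictly local
and $e^Y$ is not unitary, and in $d\ge2$ nonunitary conjugations can destroy
locality~\cite{Bouch}. We therefore truncate $Y$ at a range that grows along
the iteration, much more slowly than the driving decreases.

\medskip\noindent\emph{Norms.}
For $r\ge1$, let $N_r(S)$ be the least number of balls of radius $r$ that
cover $S$ and have a connected intersection graph. Let $S^R$ be the
$R$-neighbourhood of $S$. Then $N_r$ is nonincreasing in $r$, it is
subadditive on pairs of intersecting sets, and
\begin{equation}\label{geom}
|S|\le(3r)^dN_r(S),\qquad \diam S\le2rN_r(S),\qquad N_{r+R}(S^R)\le N_r(S).
\end{equation}
For an interaction $\Phi(\tau)=\sum_S\Phi_S(\tau)$ and $\kappa\ge0$ put
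\[
\|\Phi\|_{r,\kappa}=\sup_x\sum_{S\ni x}e^{\kappa N_r(S)}\sup_\tau\|\Phi_S(\tau)\| .
\]
The operator norm of $\Phi(\tau)$ is at most $V\|\Phi\|_{r,\kappa}$.

We assign $[\Phi_S,\Psi_{S'}]$ to the set $S\cup S'$. It vanishes unless $S$
and $S'$ meet. If $x\in S$, the sum over $S'$ produces a factor $|S|$, and
$|S|e^{-\delta N_r(S)}\le(3r)^d/e\delta$. The case $x\in S'$ is symmetric.
Hence, for $0<\delta\le\kappa$,
\begin{equation}\label{comm}
\|[\Phi,\Psi]\|_{r,\kappa-\delta}\le\frac{4(3r)^d}{e\delta}
\|\Phi\|_{r,\kappa}\|\Psi\|_{r,\kappa}.
\end{equation}
Applying this $k$ times with $\delta/k$, and using $k^k\le e^kk!$, we get
\begin{equation}\label{series}
\frac1{k!}\|\ad_\Phi^k\Psi\|_{r,\kappa-\delta}\le q^k\|\Psi\|_{r,\kappa},
\qquad q=\frac{4(3r)^d}{\delta}\|\Phi\|_{r,\kappa}.
\end{equation}

\medskip\noindent\emph{One step.}
Consider the generator $H^\circ+W(\tau)$. Assume that $H^\circ$ is static and
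self-adjoint, that it satisfies (\ref{LRhyp}) with $s\ge1$, and that
$\|H^\circ\|_{r,\kappa}\le s$. Assume that $W$ is $b$-periodic, with
\begin{equation}\label{sym}
\|W\|_{r,\kappa}\le\varepsilon<1,\qquad W_S(-\tau)^\dagger=W_S(\tau).
\end{equation}
The time average $\bar W$ is then self-adjoint. Take $0<\delta\le1$ with
$2\delta\le\kappa$, and set
\begin{equation}\label{choice}
M=\frac{16sb}{\delta}\log\frac1\varepsilon,\qquad R=Mr,\qquad r'=r+R .
\end{equation}

For each $S$, let $H^S$ be the sum of the terms of $H^\circ$ contained in
$S^R$. Let $Y_S$ be the unique periodic solution with zero mean of
\begin{equation}\label{homol}
\partial_\tau Y_S+[H^S,Y_S]=W_S-\bar W_S .
\end{equation}
It is supported in $S^R$, and we assign it to that set. Uniqueness and
(\ref{sym}) give $Y_S(-\tau)^\dagger=-Y_S(\tau)$. For real $x$ and $m>0$,
\begin{equation}\label{resolvent}
\frac1{im\omega+x}=-i\int_0^\infty e^{-m\omega t}e^{ixt}\,dt ,
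\end{equation}
and for $m<0$ the same holds with $+i\int_{-\infty}^0$. Therefore
\begin{gather*}
Y_S(\tau)=\int_{\mathbb R}dt\int_0^bd\tau'\,\Gamma(\tau-\tau',t)\,
e^{itH^S}W_S(\tau')e^{-itH^S},\\
\Gamma(\tau,t)=-\frac{i\,\mathrm{sgn}\,t}{b}\sum_{m\ge1}
e^{-m\omega|t|+im\omega\tau\,\mathrm{sgn}\,t}.
\end{gather*}
By the Cauchy--Schwarz and Parseval inequalities,
$\int_0^b|\Gamma|\,d\tau\le(e^{2\omega|t|}-1)^{-1/2}$. Thus, for $T\ge0$,
\begin{equation}\label{tail}
\int_{|t|>T}dt\int_0^b|\Gamma|\,d\tau\le\frac2\omega\arcsin e^{-\omega T}
\le\frac b2\,e^{-\omega T}.
\end{equation}
A point belongs to $S^R$ only if $S$ meets the ball of radius $R$ around it.
So (\ref{geom}) and (\ref{tail}) with $T=0$ give, for $Y=\sum_SY_S$,
\begin{equation}\label{Ybound}
\|Y\|_{r',\kappa}\le\tfrac12\,b\,(3r')^d\,\varepsilon .
\end{equation}

Summing (\ref{homol}) over $S$ yields
\begin{equation}\label{defect}
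\partial_\tau Y+[H^\circ,Y]=W-\bar W+\Xi,\qquad
\Xi=\sum_S\sum_{S'\not\subset S^R}[H^\circ_{S'},Y_S].
\end{equation}
Each pair in $\Xi$ has $\dist(S,S')\ge R/2$ or $\diam S'\ge R/2$. In the
first case we use (\ref{LR}) for $|t|\le T=M/32s$ and (\ref{tail}) for
$|t|>T$. This bounds the commutator by
\[
b\,|S|\,\bigl(e^{-M/16}+e^{-\pi M/16sb}\bigr)\,
\|H^\circ_{S'}\|\sup_\tau\|W_S\| .
\]
In the second case $N_r(S')\ge M/4$, and we multiply the trivial bound
$b\|H^\circ_{S'}\|\sup_\tau\|W_S\|$ by
$e^{\delta N_r(S')/2-\delta M/8}\ge1$. By (\ref{choice}), in both cases
\[
\|[H^\circ_{S'},Y_S]\|\le2b\,\varepsilon\;
\Bigl(e^{\delta N_r(S')/2}\|H^\circ_{S'}\|\Bigr)
\Bigl(|S|\sup_\tau\|W_S\|\Bigr).
\]
Assign the first bracket to $S'$ and the second to $S^R$. In the norm
$\|\cdot\|_{r',\kappa-\delta/2}$, these two families of numbers are bounded by
$s$ and by $Cr'^{2d}\varepsilon/\delta$. The summation that proved
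(\ref{comm}), with a further loss $\delta/2$, now gives
\begin{equation}\label{Xibound}
\|\Xi\|_{r',\kappa-\delta}\le\Lambda\varepsilon^2,\qquad
\Lambda=C_1\,b\,r'^{3d}\,\delta^{-2},
\end{equation}
where $C_1$ depends only on $d$ and $s$. We take $C_1$ large enough that
$(3r')^d\le\Lambda$ and, by (\ref{Ybound}), that the number $q$ of
(\ref{series}) for $\Phi=Y$ at scale $r'$ is at most $\Lambda\varepsilon$.

The change of variable $\psi\to e^Y\psi$ turns the generator into
$e^Y(H^\circ+W)e^{-Y}-(\partial_\tau e^Y)e^{-Y}$. Expanding in commutators
and using (\ref{defect}), this equals $H^\circ+\bar W+W'$, with
\begin{equation}
W'=-\Xi+\sum_{k\ge1}\ad_Y^k\Bigl(\frac{W}{k!}+\frac{\bar W-W-\Xi}{(k+1)!}\Bigr).
\end{equation}
The symmetry in (\ref{sym}) is preserved by commutators with $Y$, so $W'$ has
it too. If $\Lambda\varepsilon\le1/2$, then (\ref{series}) and (\ref{Xibound})
give
\begin{equation}\label{quadratic}
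\|W'\|_{r',\kappa-2\delta}\le\Lambda\varepsilon^2+2q\cdot4\varepsilon
\le9\Lambda\varepsilon^2 .
\end{equation}

\medskip\noindent\emph{Convergence.}
Choose $r_0\ge1$ so that each $h_x$ is supported in a ball of radius $r_0$.
Choose $s$ to exceed by one both $\|H\|_{r_0,2}$ and the sum in (\ref{LRhyp})
for $H$ and $r_0$. Start from $H_0=H$ and $W_0=H(A(\tau))-H$. Since $A$ is real
and even, $W_0$ obeys (\ref{sym}) with $\kappa=2$ and $\varepsilon_0=C_0a$,
for a constant $C_0\ge1$. Define
\[
\varepsilon_n=\varepsilon_0^{(3/2)^n},\qquad\kappa_n=1+2^{-n},\qquad
\delta_n=2^{-n-2},
\]
and let $r_{n+1}$ and $\Lambda_n$ be given by (\ref{choice}) and
(\ref{Xibound}). Put $y=b\log(1/\varepsilon_0)$. Then
$r_{n+1}\le C3^ny\,r_n$, and hence
\[
\Lambda_n\le C^{(n+1)^2}y^{(3d+1)(n+1)}
\le\bigl(C^5y^{4(3d+1)/3}\bigr)^{(3/2)^n}.
\]
We used $(n+1)^2\le5(3/2)^n$ and $n+1\le\frac43(3/2)^n$. The assumption on $b$
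gives $b^{4(3d+1)/3}\le a^{-1/9}$. So, for $a_0$ small enough,
\begin{equation}\label{Lambda}
\Lambda_n\le\varepsilon_n^{-1/8}\qquad\text{for all }n\ge0 .
\end{equation}

We apply the step repeatedly, with $H_{n+1}=H_n+\bar W_n$ and $W_{n+1}=W_n'$.
By (\ref{quadratic}) and (\ref{Lambda}),
\[
\|W_{n+1}\|_{r_{n+1},\kappa_{n+1}}\le9\varepsilon_n^{15/8}\le\varepsilon_{n+1}.
\]
The hypotheses on $H_n$ persist with the same $s$. Indeed, at all later scales
$\bar W_n$ adds at most $\varepsilon_n$ to the norm. It adds at most
$(3r_n)^d\varepsilon_n\le\varepsilon_n^{7/8}$ to the sum in (\ref{LRhyp}),
because (\ref{geom}) gives $|S|e^{\diam S/4r}\le(3r)^de^{N_r(S)}$. Finally,
$\sum_n\varepsilon_n^{7/8}\le1$ for small $a_0$.

At fixed $L$ we have $W_n\to0$ and $\sum_n\|Y_n(\tau)\|<\infty$, uniformly in
$\tau$. Therefore the limits
\[
H_*=H+\sum_{n\ge0}\bar W_n,\qquad g=\lim_{n\to\infty}e^{Y_n}\cdots e^{Y_0}
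\]
exist and satisfy (\ref{floquet}). Every step commutes with translations, so
$H_*$ is translation invariant.

\medskip\noindent\emph{The current.}
Inserting (\ref{floquet}) in (\ref{current}) gives the exact identity
\[
j(\tau)=V^{-1}\bigl\langle g(\tau)\,H'(A(\tau))\,g(\tau)^{-1}\bigr\rangle_* .
\]
This is an expectation in a positive state, so errors can be estimated in
operator norm. By (\ref{series}), the $n$th conjugation changes an interaction
by a relative amount at most $2q_n$, where $q_n\le\varepsilon_n^{7/8}$. We keep
the first commutator of the first conjugation. Everything else is of relative
size $O(q_0^2+\sum_{n\ge1}q_n)=O(a^{21/16})$. Since
$H'(A)=J+AK+O(a^2)$ in the norm $\|\cdot\|_{r_0,2}$, we obtain
\begin{equation}\label{jm}
\hat\jmath_m=V^{-1}\bigl\langle\hat A_mK+[\hat Y_{0,m},J]\bigr\rangle_*
+O(a^{5/4}),\qquad m\ge1 .
\end{equation}
By (\ref{defect}) and (\ref{resolvent}),
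\[
\hat Y_{0,m}=-i\int_0^\infty e^{-m\omega t}\,\alpha_t(\hat A_mJ+\Delta)\,dt,
\qquad\Delta=\hat W_{0,m}-\hat A_mJ+\hat\Xi_{0,m}.
\]
Here $\sum_S|S|\,\|\Delta_S\|\le CVa^{15/8}$, by (\ref{Xibound}) and
(\ref{Lambda}). By (\ref{LRJ}), $\Delta$ contributes at most
$Cb^{d+1}a^{15/8}\le Ca^{5/4}$ to (\ref{jm}). The remaining terms are
$\hat A_m\langle\mathcal K(m\omega)\rangle_*$. This proves
Theorem~\ref{main}.\qed

\section{Free Wilson Fermions}

The calculation in~\cite{AFM} uses a single pair of pulses on a symmetric
lattice with discrete time, so it needs its own proof. Take an $L^3\times L_0$
lattice with $L_0$ even, Wilson parameters $1$, mass $m_0>0$, chemical
potential $\mu>0$, and ratio $\lambda>0$ between the temporal and spatial
spacings. In temporal gauge, the field $\{n_0=1,n_{L_0/2}=-1\}$ of~\cite{AFM}
is $A_t=-2\pi/L$ for $1\le t\le L_0/2$, and $A_t=0$ otherwise. At spatial
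momentum $k$ the fermion matrix $\mathcal M$ acts on antiperiodic spinors by
\[
\tfrac12(\mathcal M\psi)_t=\Bigl(B+i\lambda\sum_i\gamma_i\sin k_i\Bigr)\psi_t
-e^{\lambda\mu}\,\frac{1-\gamma_0}2\,\psi_{t+1}
-e^{-\lambda\mu}\,\frac{1+\gamma_0}2\,\psi_{t-1}.
\]
Here $B=1+\lambda m_0+\lambda\sum_i(1-\cos k_i)$, and at time $t$ all functions
of $k$ are evaluated at $k+A_te_1$. The dispersion relation is
\[
\cosh E(k)=\frac{1+B^2+\lambda^2\sum_i\sin^2k_i}{2B}.
\]
Since $B>1$, $E$ is analytic and $E\ge E_{\min}>0$. The current is
$j_t=-V^{-1}\partial\log\det\mathcal M/\partial A_t$. Up to the overall sign
convention, the estimator of~\cite{AFM} is
\[
\ZE=\frac{\omega}{2\sin(\omega/2)}\,\frac{\hat\jmath_1}{\hat A_1},
\qquad\omega=\frac{2\pi}{L_0},
\]
with discrete Fourier coefficients.

\begin{theorem}\label{wilson}
As $L,L_0\to\infty$ in any manner, $\ZE$ converges to Kohn's value
\[
2\int\frac{d^3k}{(2\pi)^3}\,\frac{\partial^2E}{\partial k_1^2}\,
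\theta\bigl(\lambda\mu-E(k)\bigr).
\]
If $\lambda\mu$ is not a critical value of $E$, the error is
$O(L^{-1}+L_0^{-1})$.
\end{theorem}

\begin{proof}
We use the standard reduction to a transfer matrix~\cite{Lus,Gibbs}. In a basis
with $\gamma_0=\mathrm{diag}(1,1,-1,-1)$, write $\psi=(u,v)$. The matrix
$i\lambda\sum_i\gamma_i\sin k_i$ has off-diagonal blocks $Q$ and $-Q^\dagger$,
with $Q^\dagger Q=\lambda^2\sum_i\sin^2k_i$. Rescale $\psi_t$ by
$e^{-\lambda\mu t}$, divide the upper rows by $B$, and use them to eliminate
$u_t$ from the lower rows. The equations become
$(u_t,v_{t+1})=T_t(u_{t-1},v_t)$, where
\[
T=\frac1B\begin{pmatrix}1&-Q\\-Q^\dagger&B^2+Q^\dagger Q\end{pmatrix}.
\]
This matrix is self-adjoint, with double eigenvalues $e^{\pm E}$. Up to a
factor independent of $A$,
\[
\det\mathcal M=\prod_k\Bigl(\prod_tB_t^2\Bigr)\det(1+z\Pi_t),\qquad
z=e^{-\lambda\mu L_0},
\]
where $\Pi_t=T_{t-1}\cdots T_{t+1}T_t$ is the cyclic product starting at any
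time $t$. Writing $\partial=\partial/\partial k_1$,
\begin{equation}\label{jfree}
j_t=-\frac1V\sum_k\Bigl(2\,\partial\log B_t+\Tr F_tT_t^{-1}\partial T_t\Bigr),
\qquad F_t=\frac{z\Pi_t}{1+z\Pi_t}.
\end{equation}

Let $a=2\pi/L$, and let $P(k)$ be the spectral projector of $T(k)$ for $e^E$.
It is smooth in $k$. So on the two halves of the time circle we can
diagonalize $T_t$ in orthonormal frames that differ by $1+O(a)$. In these
frames, $\Pi_t$ consists of steps $\mathrm{diag}(e^E,e^E,e^{-E},e^{-E})$ and
two jumps $1+O(a)$.

Consider two-dimensional subspaces that are graphs $\{(w,\xi w)\}$ with
$\|\xi\|\le1$. A step multiplies $\xi$ by $e^{-2E}$. A jump changes $\xi$ by
$O(a)$ and has Lipschitz constant $1+O(a)$. For small $a$, a full turn is thus
a contraction of a ball $\|\xi\|\le Ca$. Its fixed point is an invariant
subspace of $\Pi_t$. Running backwards in time gives a complementary invariant
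subspace. The projector $P_t$ on the first subspace along the second obeys
\[
\|P_t-P(k+A_te_1)\|\le Ca\,e^{-2E_{\min}d_t},
\]
where $d_t$ is the distance from $t$ to the nearest jump.

On the two subspaces, $\Pi_t=e^{\pm L_0\bar E}(1+O(a))$, where $\bar E$ is the
time average of $E(k+A_te_1)$. Put
$f_\pm=(1+e^{L_0(\bar E\mp\lambda\mu)})^{-1}$. Then
\[
F_t=(1-f_+)P_t+f_-(1-P_t)+O\bigl(a\,[f_+(1-f_+)+f_-]\bigr).
\]
Now $\Tr PT^{-1}\partial T=2\,\partial E=-\Tr(1-P)T^{-1}\partial T$. In
(\ref{jfree}), the sum over $k$ of $(\partial\log B+\partial E)(k+A_te_1)$
does not depend on $t$, because $A_t$ is a lattice momentum. Hence
\begin{align*}
j_t=\text{const}&+\frac{2A_t}V\sum_k(f_++f_-)\,\partial^2E(k)\\
&+a\,O\Bigl(a+e^{-2E_{\min}d_t}+\frac1V\sum_k[f_+(1-f_+)+f_-]\Bigr).
\end{align*}
Since $|\hat A_1|\ge a/\pi$ and $f_-\le e^{-L_0E_{\min}}$,
\[
\ZE=\frac2V\sum_kf_+\,\partial^2E
+O\Bigl(\frac1L+\frac1{L_0}+\frac1V\sum_kf_+(1-f_+)\Bigr).
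\]
Off the level set $E=\lambda\mu$, $f_+$ tends to $\theta(\lambda\mu-E)$. That
set has measure zero, since $E$ is analytic and not constant. Dominated
convergence gives the limit. At a regular value, at most $CV(x+L^{-1})$
lattice momenta satisfy $|E-\lambda\mu|\le x$, and this gives the rate.
\end{proof}

\section{A Counterexample}

The inequality in Theorem~\ref{residue}(iii) can be strict. A single pair of
pulses probes a frequency of the order of the temperature, and thermal
excitations can block the current at that frequency. Take a ring of spinless
fermions $c_x$ with $L$ even. On the even sites add immobile fermions, as in
the Falicov--Kimball model, with occupations $\nu_x$. Set $\nu_x=0$ on the odd
sites, and let
\begin{equation}\label{chain}
H(A)=-\sum_x(1-\nu_x)(1-\nu_{x+1})
\bigl(e^{iA}c^\dagger_{x+1}c_x+\text{h.c.}\bigr)-\sum_x\nu_x .
\end{equation}
The unit cell has two sites, and we quote densities per site. Each immobile
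fermion cuts the chain.

\begin{theorem}\label{counter}
The model (\ref{chain}) has a unique equilibrium state at zero temperature,
with $D=2/\pi$. Kohn's expression also tends to $2/\pi$ along
$L\equiv2\pmod4$. For the single pair of pulses, however,
\[
\lim_{\beta\to\infty}\ \lim_{L\to\infty}\ZE=0 .
\]
\end{theorem}

\begin{proof}
Two consecutive cuts at distance $2\ell$ enclose an open chain with levels
$\epsilon_i=-2\cos(\pi i/2\ell)$, $1\le i<2\ell$. Define a segment as such a
chain together with one of the cut sites. Its lowest energy is
\[
-\cot\frac\pi{4\ell}=-\frac{4\ell}\pi+e_\ell,\qquad
\frac1{4\ell}\le e_\ell\le\frac1{2\ell}.
\]

\emph{Zero temperature.} By convexity, a state with $\rho$ cuts per site has
energy density at least $-2/\pi+\rho^2/2$. The only minimizer is therefore the
half-filled Fermi sea with no cuts. Without cuts $J$ is conserved, so
$Z_\varphi(\eta)=2/\pi$ for all $\eta$. For $L\equiv2\pmod4$ and small $A$, the
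uncut ring has a nondegenerate ground state with energy
$-2\cos A/\sin(\pi/L)<-2L/\pi$. This lies below all sectors with cuts, and it
gives Kohn's value $2/(L\sin(\pi/L))\to2/\pi$.

\emph{The length of the segments.} At $\beta<\infty$ the equilibrium state is
unique. Indeed, a Jordan--Wigner transformation gives a finite-range spin
chain, whose free energy is analytic in all finite-range
couplings~\cite{Araki}. Apart from a factor $e^{4\ell\beta/\pi}$, a segment has
partition function
\[
w_\ell=2e^{-\beta e_\ell}\prod_i\bigl(1+e^{-\beta|\epsilon_i|}\bigr),\qquad
e^{-\beta/2\ell}\le w_\ell\le4e^{\ell/\beta},
\]
where we used $|\epsilon_i|\ge2|i-\ell|/\ell$. For large $\beta$, the sum
$\sum_\ell w_\ell e^{-p\ell}$ is finite and larger than one at $p=2/\beta$. So
it equals one at a unique $p>2/\beta$. By the renewal theorem, the cuts form a
stationary renewal process with gap distribution $w_\ell e^{-p\ell}$. Given the
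cuts, the segments are in independent Gibbs states.

Fix $\gamma>0$. The terms with $\gamma\beta\le\ell\le2\gamma\beta$ give
$1\ge(\gamma\beta-1)e^{-1/2\gamma}e^{-2\gamma\beta p}$. As $\gamma$ is
arbitrary, $\beta p/\log\beta\to\infty$. The fraction of sites lying in
segments with $\ell>\gamma\beta$ is then at most
\begin{equation}\label{long}
\sum_{\ell>\gamma\beta}\ell\,w_\ell e^{-p\ell}
\le4\sum_{\ell>\gamma\beta}\ell\,e^{-p\ell/2}
\le C\beta^2e^{-\gamma\beta p/4}\longrightarrow0 .
\end{equation}

\emph{The response.} By Theorem~\ref{residue}(i), $\ZE$ tends as $L\to\infty$
to the Kubo function of this state at $\omega=2\pi/\beta$. This is a sum over
segments. On a segment $J=i[X,H]$ and $K=-[X,[X,H]]$, where $X$ is the
position measured from its end. With $f_i$ the Fermi occupations, the segment
contributes
\[
Z_\ell=\sum_{i\ne j}|X_{ij}|^2(f_i-f_j)(\epsilon_j-\epsilon_i)\,
\frac{\omega^2}{\omega^2+(\epsilon_i-\epsilon_j)^2}.
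\]
All terms are nonnegative. Without the last factor they add up to
$\langle K\rangle\le2\ell$, so $0\le Z_\ell/2\ell\le1$.

A level in $[-1,1]$ is at distance at least $1/\ell$ from every other level.
Thus either $|\epsilon_i-\epsilon_j|\ge1/\ell$, or both levels lie outside
$[-1,1]$ on the same side. In the latter case $|f_i-f_j|\le e^{-\beta}$. Using
$\sum_{ij}|X_{ij}|^2\le(2\ell)^3$, we find
\[
Z_\ell/2\ell\le\ell^2\omega^2+4\ell e^{-\beta}.
\]
For $\ell\le\gamma\beta$ this is at most $4\pi^2\gamma^2+o(1)$. The longer
segments contribute $o(1)$ by (\ref{long}). Letting $\gamma\downarrow0$
finishes the proof.
\end{proof}

For the same model, Theorem~\ref{residue} shows that a train of any fixed
period returns the correct value $2/\pi$.

\section{Conclusions}

The current induced by quantized Euclidean pulses of fixed period obeys the
real-time Kubo formula in the thermodynamic limit, for every finite-range
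model and at every temperature. When the zero-temperature response is
unambiguous, the limit of long periods gives the Drude weight. The single pair
of pulses of~\cite{AFM} is exact for free Wilson fermions. With interactions
it gives only a lower bound, which can be zero in a metal. The remedy is to
repeat the pulses, and to lower their frequency only after the temperature has
been lowered.

The results have limits. The interacting theorems assume continuous Euclidean
time and finite-dimensional local variables, so they do not cover dynamical
gauge fields with a continuous group. The exponents $1/48d$ and $5/4$ are not
optimized, and we give no rate for the limit $b\to\infty$. The lower bound and
the counterexample take $L\to\infty$ before $\beta\to\infty$, and the
counterexample is tuned to the point where an isolated cut costs no energy. In
a Fermi liquid the lowest Matsubara frequency is expected to give the right
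answer~\cite{MC}. A proof of this for a single pair of pulses on a symmetric
lattice remains open.

\end{document}
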